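\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\setlist[enumerate]{label=(\roman*), ref=\roman*}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ud}{\bar{d}_{\ell}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Logarithmic density of monochromatic subset sums\\ for any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $r$-coloring of the positive integers has a color class whose subset sums have upper logarithmic density at least $b^{r-1}/(2r)$, where $b>1$ satisfies $b^r-2rb+r-1=0$. The bound is sharp and confirms a conjecture of Conlon, Fox and Pham, who settled the case $r=2$. We also find the optimal second-order term, characterize the subset sums of extremal colorings, and solve the same problem for colorings of the primes and of polynomial sequences.
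\end{abstract}

\section{Introduction}

Given $A\subseteq\N$, write $\Sigma(A)$ for the set of sums of finite subsets of $A$. We measure the size of a set $E$ of integers by
\[
d_\ell(E;x)=\frac{1}{\log x}\sum_{m\in E,\ 1\le m\le x}\frac1m
\qquad\text{and}\qquad
\ud(E)=\limsup_{x\to\infty}d_\ell(E;x),
\]
the latter being its \emph{upper logarithmic density}. All logarithms are natural. For $r\ge2$, put
\[
c_r=\min_{\N=A_1\sqcup\cdots\sqcup A_r}\ \max_{i\in[r]}\ \ud(\Sigma(A_i)).
\]

In the early 1980s, Erd\H{o}s stated that $c_r\ge1/2$, gave a coloring showing that $c_2<1$ and asked for the value of $c_2$ (see~\cite{CFP22} for the history). Conlon, Fox and Pham~\cite{CFP22} showed that $c_2=(2+\sqrt3)/4$, using the Brouwer fixed-point theorem for the lower bound. By coloring long intervals in cyclic order, they also obtained an upper bound for every $c_r$, and they conjectured that it is always the true value. They indicated that their method seems to extend when the colors are assumed to recur cyclically, but with three or more colors many other orders are possible. We know of no lower bound in the literature better than $1/2$ for any $r\ge3$. Our main result proves their conjecture.

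\begin{thm}\label{thm:main}
Let $r\ge2$ and let $b_0>1$ satisfy $b_0^r-2rb_0+r-1=0$. Then
\[
c_r=\left(1-\frac1{2b_0}\right)\left(1+\frac1{2rb_0-r}\right)=\frac{b_0^{r-1}}{2r}.
\]
\end{thm}

For example, $c_3\approx0.8526$ and $c_4\approx0.7978$. We obtain Theorem~\ref{thm:main} from a more precise result, which also covers colorings of sparse sets. Call $B\subseteq\N$ a \emph{ground set of degree $k\ge1$} if it is of one of the following types:
\begin{enumerate}[label=(\alph*)]
\item $B=P(\N)\cap\N$, where $P$ is an integer-valued polynomial of degree $k$ with positive leading coefficient and no prime divides all the values of $P$;
\item $B$ is the set of $k$th powers of the primes.
\end{enumerate}
Conlon, Fox and Pham showed in~\cite{CFP21} that, in any finite coloring of a set of type (a), every large integer is a monochromatic subset sum. Our question is how much of this work must be done by a single color.

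Given $k$ and $r$, let $\lambda=1+1/k$. The polynomial $z^r-\lambda rz+r-1$ is convex on $[1,\infty)$ and negative at $1$, so it has exactly one root $b>1$. Define
\begin{equation}\label{eq:c}
c=\frac{b^{r-1}}{\lambda r}=1-\frac{r-1}{\lambda rb}=\frac{1-1/(\lambda b)}{1-b^{-r}},
\qquad
\kappa=\frac{(r-1)c\,(\log b)^2}{8(\lambda b-1)}.
\end{equation}
The three expressions for $c$ agree because $b^r-1=r(\lambda b-1)$. The second gives $1/r<c<1$, and the first then gives $b^{r-1}>\lambda$.

\begin{thm}\label{thm:general}
Let $B$ be a ground set of degree $k$ and let $r\ge2$. The following hold, with minima taken over all partitions $B=A_1\sqcup\cdots\sqcup A_r$.
\begin{enumerate}
\item The minimum of $\max_i\ud(\Sigma(A_i))$ is $c$.
\item The minimum of
\[
\limsup_{x\to\infty}\ (\log\log x)^2\Big(\max_i d_\ell(\Sigma(A_i);x)-c\Big)
\]
is $-\kappa$.
\item A partition attains the minimum in (i) if and only if, after relabeling the colors, there are reals $1<x_0<x_1<\cdots$ with $\log x_n/\log x_{n-1}\to b$ such that each $\Sigma(A_i)$ differs from
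\[
\N\cap\bigcup_{n\ge1,\ n\equiv i\ (\mathrm{mod}\ r)}[x_{n-1},x_n^\lambda]
\]
by a set of logarithmic density zero. In this case, $\ud(\Sigma(A_i))=c$ for every $i$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} is part (i) with $B=\N$, and parts (ii) and (iii) go beyond~\cite{CFP22} even for two colors. Part (i) also shows that the primes have the same constants $c_r$ as the integers, while the constant for two-colorings of the squares is $(3+\sqrt5)/6$.

For two colors, we can also determine how far one density can be lowered at the expense of the other.

\begin{thm}\label{thm:two}
Let $B$ be a ground set of degree $k$. If $B=A_1\sqcup A_2$ and $d_i=\ud(\Sigma(A_i))<1$ for $i=1,2$, then
\[
\arccos\sqrt{d_1}+\arccos\sqrt{d_2}\le\arcsin\frac{k}{k+1}.
\]
Every pair $(d_1,d_2)\in(0,1)^2$ for which equality holds arises from some partition.
\end{thm}

When $B=\N$, the right-hand side is $\pi/6$ and the symmetric case reads $c_2=\cos^2(\pi/12)$.

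We first dispose of the upper bounds, which use the cyclic colorings of Erd\H{o}s and of~\cite{CFP22} with adjusted endpoints. For a finite set $E\subseteq\N$, define its \emph{weight} to be $w(E)=\sum_{m\in E}1/m$. For $0\le u\le v$, the integers between $e^u$ and $e^v$ have weight $v-u+O(1)$. Given a partition of $B$, we write
\[
L_i(y)=w(\Sigma(A_i)\cap[1,e^y])=y\cdot d_\ell(\Sigma(A_i);e^y).
\]

\begin{lem}\label{lem:upper}
Let $0=t_0<t_1<\cdots$ grow at least exponentially and give $B\cap[e^{t_{n-1}},e^{t_n})$ the color $n$ modulo $r$. Put
\[
m_n=\sum_{1\le j\le n,\ j\equiv n\ (\mathrm{mod}\ r)}(\lambda t_j-t_{j-1}).
\]
Let $f$ be a function whose derivative tends to a limit in $(0,1)$ at infinity. If $m_n\le f(\lambda t_n)$ for all large $n\equiv i\pmod r$, then $L_i(y)\le f(y)+O(\log y)$ as $y\to\infty$.
\end{lem}

\begin{proof}
Since $|B\cap[1,x]|=O(x^{1/k})$, a subset sum whose largest term is in $[e^{t_{n-1}},e^{t_n})$ lies in $[e^{t_{n-1}},Ce^{\lambda t_n}]$, where $C$ is a constant. Only $O(\log y)$ of these intervals meet $[1,e^y]$. Hence $L_i(y)\le|S\cap[0,y]|+O(\log y)$, where $S=\bigcup_{n\equiv i}[t_{n-1},\lambda t_n]$ and $|\cdot|$ is Lebesgue measure.

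By assumption, the function $|S\cap[0,y]|-f(y)$ is non-positive at $y=\lambda t_n$ for all large $n\equiv i$. In particular, $S$ contains no half-line, so every component of $S$ ends at some $\lambda t_n$ with $n\equiv i$. For large $y$, the function increases on the components of $S$ and decreases between them, so it is eventually non-positive.
\end{proof}

Take $t_n=\sqrt n\,b^n$ and let $G(z)=(1-z/\lambda)/(1-z^r)=\sum_{j\ge0}a_jz^j$. Differentiating $(1-z^r)G(z)=1-z/\lambda$ twice and using~\eqref{eq:c}, we find
\[
G(1/b)=c,\qquad G'(1/b)=0,\qquad b^{-2}G''(1/b)=\frac{r(r-1)c}{b^r-1}=8\kappa(\log b)^{-2}.
\]
These three numbers are therefore the values of $\sum a_jb^{-j}$, $\sum ja_jb^{-j}$ and $\sum j^2a_jb^{-j}$. Since $|a_j|\le1$ and $\sqrt{1-u}=1-u/2-u^2/8+O(u^3)$ uniformly on $[0,1]$,
\[
\frac{m_n}{\lambda t_n}=\sum_{j=0}^na_jb^{-j}\sqrt{1-j/n}=c-\frac{\kappa}{(n\log b)^2}+O(n^{-3}).
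\]
As $\log(\lambda t_n)\sim n\log b$, Lemma~\ref{lem:upper} applies to every color with $f(y)=(c-\kappa'/(\log y)^2)y$, for any $\kappa'<\kappa$. Thus this partition satisfies
\[
\max_id_\ell(\Sigma(A_i);x)\le c-\frac{\kappa-o(1)}{(\log\log x)^2},
\]
which gives the upper bounds in Theorem~\ref{thm:general}(i) and (ii).

For the lower bounds, we cover the large integers by a sequence of long intervals of monochromatic subset sums. We test each color at the end of its most recent interval and add the resulting inequalities. The sum can be estimated with no knowledge of the order of the colors, and this leaves a single linear recurrence inequality to analyze. The next section supplies the intervals.

\section{Long intervals of subset sums in one color}\label{sec:intervals}

The only arithmetic input to the lower bounds is the following lemma. For $B=\N$, it is an immediate consequence of~\cite[Lemma 2]{CFP22}, so a reader interested only in Theorem~\ref{thm:main} may skip its proof.

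\begin{lem}\label{lem:interval}
Let $B$ be a ground set of degree $k$ and let $r\ge2$. There is $K>0$ such that, for all sufficiently large real $x$ and all partitions $B=A_1\sqcup\cdots\sqcup A_r$, some $\Sigma(A_i)$ contains every integer in $[x,x^\lambda/(\log x)^K]$.
\end{lem}

We follow the general scheme of~\cite{CFP21}: find several dense sets of subset sums, add them to get an interval, and then lengthen the interval. The removal of small prime factors is also taken from~\cite{CFP21,CFP22}. Our dense sets come from Hua's mean value estimate.

\begin{thm}[{Hua~\cite[Theorem 4]{Hua}}]\label{thm:hua}
For every integer-valued polynomial $P$ of degree $k\ge1$, there is $H\ge0$ such that, for $N\ge2$,
\[
\int_0^1\Big|\sum_{n=1}^Ne^{2\pi i\alpha P(n)}\Big|^{2^k}\,d\alpha=O_P\big(N^{2^k-k}(\log N)^H\big).
\]
\end{thm}

The second and third steps use results of Lev and Graham.

\begin{thm}[{Lev~\cite[Corollary 1]{Lev}}]\label{thm:lev}
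Let $\nu,q\ge1$ and $M\ge3$ be integers with $\nu\ge2\lceil(q-1)/(M-2)\rceil$. Let $Q_1,\dots,Q_\nu\subseteq[0,q]$ be sets of at least $M$ integers, none lying in an arithmetic progression with difference greater than one. Then $Q_1+\cdots+Q_\nu$ contains $\nu(M-1)$ consecutive integers.
\end{thm}

\begin{lem}[Graham~\cite{Gra}]\label{lem:graham}
If $\Sigma(A)$ contains the integers in $[u,u+v)$ and $a\le v$ is a positive integer outside $A$, then $\Sigma(A\cup\{a\})$ contains the integers in $[u,u+v+a)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:interval}]
If $B$ is of type (b), put $P(n)=n^k$. Let $N$ be a large integer and write $\cL=\log N$. On $[N,2N]$, the polynomial $P$ is strictly increasing and of order $N^k$. Implied constants in this proof depend only on $P$ and $r$.

\begin{claim}\label{clm:sieve}
There is a set of integers $X\subseteq(N,2N]$ with $P(X)\subseteq B$ and $|X|\ge N/(2\cL)$ such that $\gcd P(X')=1$ whenever $X'\subseteq X$ and $|X'|\ge|X|/(2r)$.
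\end{claim}

\begin{proof}
For type (b), take the primes in $(N,2N]$. For type (a), note that $k!P$ has integer coefficients. So, for each prime $p$, the residue of $P(n)$ modulo $p$ is periodic in $n$, with period a power of $p$. The density $\sigma_p$ of those $n$ with $p\nmid P(n)$ is positive by assumption. If $p>k$, the $n$ with $p\mid P(n)$ form at most $k$ residue classes modulo $p$, so $\sigma_p\ge1-k/p$.

By the Chinese remainder theorem and Mertens' theorem, the $n$ for which $P(n)$ has no prime factor up to $z$ form a periodic set of density $\sigma=\prod_{p\le z}\sigma_p=\Omega((\log z)^{-k})$. Fix $z>k$ so large that $k/z<\sigma/(8r)$, and let $X$ consist of these $n$ in $(N,2N]$. For large $N$, we have $|X|\ge\sigma N/2\ge N/(2\cL)$. Any given prime divides $P(n)$ for at most $k(N/z+1)<|X|/(2r)$ elements $n\in X$.
\end{proof}

Choose a color $i$ and a set $Z\subseteq X$ with $|Z|\ge|X|/r$ and $P(Z)\subseteq A_i$. With $H$ as in Theorem~\ref{thm:hua}, set
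\[
s=2^{k-1}+1,\quad h=H+2s+1,\quad M=\lceil N^k/\cL^h\rceil,\quad \nu=\lceil\cL^{h+1}\rceil,\quad m=\lfloor|Z|/(4\nu)\rfloor.
\]
For $W\subseteq Z$, let $Q(W)$ be the set of sums of at most $s$ distinct elements of $P(W)$, including the empty sum.

\begin{claim}\label{clm:piece}
Every $Z'\subseteq Z$ with $|Z'|\ge|Z|/2$ has a subset $W$ with $|W|\le2m$, $|Q(W)|\ge M$ and $\gcd P(W)=1$.
\end{claim}

\begin{proof}
Let $J_j$ count the solutions of
\[
P(n_1)+\cdots+P(n_j)=P(n_{j+1})+\cdots+P(n_{2j})
\]
in positive integers up to $2N$. By orthogonality, $J_j$ is the $2j$th moment of the corresponding exponential sum. Theorem~\ref{thm:hua} and the trivial bound on that sum give $J_j=O(N^{2j-k}\cL^H)$ for $j\in\{s-1,s\}$.

Call a solution with $j=s$ \emph{proper} if the $s$ variables on each side are distinct. At most $2Ns^2J_{s-1}=O(N^{2s-1-k}\cL^H)$ proper solutions have a variable on the left equal to one on the right. Any other proper solution has $2s$ distinct entries, so it lies in a uniformly random $m$-element subset of $Z'$ with probability at most $(m/|Z'|)^{2s}$. We have $|Z'|\ge N/(4r\cL)$. Also, $m\ge N/\cL^{O(1)}$, so $m^{2s}\ge N^{2s-1}$. Hence some $m$-element set $Y\subseteq Z'$ contains only $O(m^{2s}N^{-k}\cL^{H+2s})$ proper solutions. There are at least $(m/2)^s$ ordered $s$-tuples of distinct elements of $Y$, so the Cauchy--Schwarz inequality gives $|Q(Y)|=\Omega(N^k/\cL^{H+2s})$. This is at least $M$ for large $N$.

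By Claim~\ref{clm:sieve}, $\gcd P(Z')=1$. Start with one element of $Z'$ and keep adding elements which lower the greatest common divisor of the values of $P$. Each addition at least halves it, so we reach a set $Y'\subseteq Z'$ of size $O(\cL)$ with $\gcd P(Y')=1$. Now take $W=Y\cup Y'$.
\end{proof}

Since $2m\nu\le|Z|/2$, we can apply Claim~\ref{clm:piece} repeatedly to get disjoint sets $W_1,\dots,W_\nu$, leaving at least half of $Z$ unused. Each $Q(W_j)$ lies in $[0,q]$, where $q=sP(2N)$. It contains $0$ and $P(W_j)$, so it lies in no progression with difference greater than one. As $q/M=O(\cL^h)$, Theorem~\ref{thm:lev} applies. Thus the subset sums of $P(W_1\cup\cdots\cup W_\nu)$ include $\nu(M-1)\ge P(2N)$ consecutive integers, the first of which is at most $\nu q\le N^k\cL^{h+2}$.

The unused elements of $P(Z)$ are at most $P(2N)$ and have sum $\Omega(N^{k+1}/\cL)$. Adding them one at a time with Lemma~\ref{lem:graham}, we find that $\Sigma(A_i)$ contains all integers in $[N^k\cL^{h+2},N^{k+1}/\cL^2]$. The choice $N=\lfloor(x/(\log x)^{h+2})^{1/k}\rfloor$ proves the lemma with $K=2h+7$.
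\end{proof}

\section{Proof of the lower bound for any number of colors}\label{sec:lower}

Fix a partition $B=A_1\sqcup\cdots\sqcup A_r$ with $\ud(\Sigma(A_i))<1$ for all $i$, since otherwise there is nothing to prove. Each $\Sigma(A_i)$ then omits infinitely many positive integers. From now on, implied constants may depend on the partition. Put $\mu=(1+\lambda)/2$ and $g(t)=\lambda t-K\log t$, with $K$ as in Lemma~\ref{lem:interval}. We select our intervals greedily, following each one until its color first fails.

\begin{lem}\label{lem:blocks}
There are reals $2\le t_0<t_1<\cdots$ and colors $i_1,i_2,\ldots$ such that the sets $I_n=\N\cap[e^{t_{n-1}},e^{g(t_n)})$ have the following properties.
\begin{enumerate}
\item $I_n\subseteq\Sigma(A_{i_n})$ and $w(I_n)=\lambda t_n-t_{n-1}+O(\log t_n)$.
\item If $p<q$ and $i_p=i_q$, then $I_p\cap I_q=\emptyset$ and $q\ge p+2$.
\item $t_{n+r}\ge\mu t_n$ for all $n\ge1$.
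\end{enumerate}
\end{lem}

\begin{proof}
Take $t_0$ so large that, on $[t_0,\infty)$, the function $g$ is strictly increasing, $g(t)\ge\mu t$ and Lemma~\ref{lem:interval} applies with $x=e^t$. Given $t_{n-1}$, choose $i_n$ so that $\Sigma(A_{i_n})$ contains every integer in $[e^{t_{n-1}},e^{g(t_{n-1})}]$. Let $z_n$ be the least integer which is at least $e^{t_{n-1}}$ and is not in $\Sigma(A_{i_n})$. Then $z_n>e^{g(t_{n-1})}$, so $z_n=e^{g(t_n)}$ for a unique $t_n>t_{n-1}$. This gives (i).

If $p<q$ and $i_p=i_q$, then $z_p<z_q$ and $z_p\notin\Sigma(A_{i_q})$. The minimality of $z_q$ forces $z_p<e^{t_{q-1}}$, that is,
\[
t_{q-1}>g(t_p)\ge\mu t_p.
\]
This gives (ii). It also gives (iii), because two of the colors $i_n,\dots,i_{n+r}$ coincide.
\end{proof}

Write $T_n=t_0+\cdots+t_n$. Lemma~\ref{lem:blocks}(iii) implies that $n=O(\log t_n)$ and $T_n=O(t_n)$. By Lemma~\ref{lem:blocks}(i), therefore,
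\begin{equation}\label{eq:total}
\sum_{j=1}^nw(I_j)=\lambda T_n-T_{n-1}+O((\log t_n)^2).
\end{equation}
Intervals of the same color are disjoint, so for every $p\ge1$ we have
\begin{equation}\label{eq:one}
\sum_{j\le p,\ i_j=i_p}w(I_j)\le L_{i_p}(\lambda t_p).
\end{equation}
For $n\ge r$, let $\Lambda_n\subseteq[n]$ consist of the position of the last occurrence of each color that appears in $i_1,\dots,i_n$. Put $F(y)=\max_iL_i(y)$. Adding~\eqref{eq:one} over $p\in\Lambda_n$ gives the key inequality
\begin{equation}\label{eq:key}
\sum_{j=1}^nw(I_j)\le\sum_{p\in\Lambda_n}L_{i_p}(\lambda t_p)\le\sum_{j=0}^{r-1}F(\lambda t_{n-j}).
\end{equation}
The last step holds because $|\Lambda_n|\le r$ and $F$ is non-negative and non-decreasing. The sequence of colors appears at neither end of~\eqref{eq:key}.

To compare $F(y)$ with $cy$, define
\[
D_n=\lambda T_n-T_{n-1}-\lambda c(T_n-T_{n-r}).
\]
Then~\eqref{eq:total} and~\eqref{eq:key} yield
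\begin{equation}\label{eq:D}
D_n\le\sum_{j=0}^{r-1}\big(F(\lambda t_{n-j})-c\lambda t_{n-j}\big)+O((\log t_n)^2).
\end{equation}
By~\eqref{eq:c}, $\lambda(1-c)=(r-1)/(rb)$ and $\lambda c=b^{r-1}/r$. So, with $U_n=T_n/b^n$,
\begin{equation}\label{eq:U}
(r-1)U_n-rU_{n-1}+U_{n-r}=\frac{rD_n}{T_{n-1}}\,U_{n-1}.
\end{equation}

Recurrences of this kind are studied in the oscillation theory of delay difference equations, where~\eqref{eq:U} corresponds to the critical case of a criterion of Erbe and Zhang~\cite{EZ}. Part (ii) of the next lemma is a Kneser-type criterion of a kind known in that theory (see, for example,~\cite{BBDS}). We give a direct proof of the form we need.

\begin{lem}\label{lem:rec}
Suppose that $U_n>0$, that $\epsilon_n\to0$ and that, for all large $n$,
\[
(r-1)U_n-rU_{n-1}+U_{n-r}\le\epsilon_nU_{n-1}.
\]
Then
\begin{enumerate}
\item $U_n/U_{n-1}\to1$;
\item $\limsup_{n\to\infty}n^2\epsilon_n\ge-r(r-1)/8$.
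\end{enumerate}
\end{lem}

\begin{proof}
Let $V_n=\sum_{j=0}^{r-2}(r-1-j)U_{n-j}$. Then $V_n\ge U_n$ and
\begin{align}
V_n-V_{n-1}&=\sum_{j=1}^{r-1}(U_n-U_{n-j}),\label{eq:V1}\\
V_n-2V_{n-1}+V_{n-2}&=(r-1)U_n-rU_{n-1}+U_{n-r}.\notag
\end{align}
In terms of $q_n=V_n/V_{n-1}$ and $u_n=U_n/V_n\in(0,1]$, the hypothesis reads
\begin{equation}\label{eq:q}
q_n+\frac1{q_{n-1}}\le2+\epsilon_nu_{n-1}.
\end{equation}
In particular, $1/3\le q_n\le3$ for large $n$. Let $q^+$ and $q^-$ be the upper and lower limits of $q_n$. Along a subsequence on which $q_n\to q^+$, inequality~\eqref{eq:q} gives $q^++1/q^+\le2$. Along one on which $q_{n-1}\to q^-$, it gives $q^-+1/q^-\le2$. Hence $q_n\to1$.

Dividing~\eqref{eq:V1} and the definition of $V_n$ by $V_n$, we now get
\[
\sum_{j=1}^{r-1}(u_n-u_{n-j})\to0,\qquad\sum_{j=0}^{r-2}(r-1-j)u_{n-j}\to1.
\]
Pass to a subsequence on which $u_n$ tends to its upper limit $u^+$. Each term of the first sum is at least $-o(1)$, so each tends to zero, and the second relation gives $\binom r2u^+=1$. The same argument with the signs reversed applies to the lower limit. Thus $u_n\to1/\binom r2$ and $U_n/U_{n-1}=q_nu_n/u_{n-1}\to1$, proving (i).

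If (ii) fails, there is $\theta>1/4$ such that $\epsilon_nu_{n-1}\le-\theta/n^2$ for all large $n$. The positive sequence $V_n$ is then eventually concave, hence eventually non-decreasing. So $v_n=n(q_n-1)\ge0$ for large $n$. Rearranging~\eqref{eq:q} gives
\[
v_n-v_{n-1}\le\frac{v_{n-1}(1-v_{n-1})}{n-1+v_{n-1}}-\frac\theta n\le\frac1{4(n-1)}-\frac\theta n.
\]
Summing over $n$ shows that $v_n\to-\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}(i)]
Suppose that $c'=\max_i\ud(\Sigma(A_i))\le c$. We must show that $c'=c$. Since $F(y)\le(c'+o(1))y$, inequality~\eqref{eq:D} gives
\begin{equation}\label{eq:Dc}
D_n\le\lambda(c'-c)(T_n-T_{n-r})+o(T_n).
\end{equation}
In particular, $D_n\le o(T_n)$. As $D_n\ge\lambda(1-c)T_n-T_{n-1}$ and $c<1$, it follows that $T_n=O(T_{n-1})$, and so $D_n\le o(T_{n-1})$. By~\eqref{eq:U} and Lemma~\ref{lem:rec}(i), $U_n/U_{n-1}\to1$. Using~\eqref{eq:U} again, we conclude that
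\begin{equation}\label{eq:ratio}
T_n/T_{n-1}\to b\qquad\text{and}\qquad D_n/T_n\to0.
\end{equation}
Dividing~\eqref{eq:Dc} by $T_n$ and letting $n\to\infty$ gives $0\le\lambda(c'-c)(1-b^{-r})$, so $c'=c$.
\end{proof}

\section{Proofs of the refinements}

We keep the notation of Section~\ref{sec:lower}. We have shown that~\eqref{eq:ratio} holds whenever $\max_i\ud(\Sigma(A_i))\le c$. In that case $t_n\sim(1-1/b)T_n$, so $t_n/t_{n-1}\to b$ and $\log t_n\sim n\log b$.

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
Only the lower bound remains. If it fails, then some partition and some $\kappa'>\kappa$ satisfy $F(y)\le(c-\kappa'/(\log y)^2)y$ for all large $y$. The asymptotics above apply, and~\eqref{eq:D} gives
\[
D_n\le-(1+o(1))\frac{\lambda\kappa'(T_n-T_{n-r})}{(n\log b)^2}.
\]
By~\eqref{eq:ratio} and~\eqref{eq:c}, $\lambda(T_n-T_{n-r})/T_{n-1}\to\lambda b(1-b^{-r})=(\lambda b-1)/c$. Therefore
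\[
\frac{rD_n}{T_{n-1}}\le-(1+o(1))\frac{\kappa'}{\kappa}\cdot\frac{r(r-1)}{8n^2}.
\]
In view of~\eqref{eq:U}, this contradicts Lemma~\ref{lem:rec}(ii).
\end{proof}

For an extremal coloring, both inequalities in~\eqref{eq:key} are nearly tight. This forces the colors to recur cyclically.

\begin{proof}[Proof of Theorem~\ref{thm:general}(iii)]
Suppose that $\max_i\ud(\Sigma(A_i))=c$. Then $F(y)\le cy+o(t_n)$ uniformly for $0\le y\le\lambda t_n$. By~\eqref{eq:total}, \eqref{eq:key} and~\eqref{eq:ratio},
\begin{equation}\label{eq:chain}
\lambda c\sum_{j=0}^{r-1}t_{n-j}-o(t_n)\le\sum_{j=1}^nw(I_j)\le\sum_{p\in\Lambda_n}L_{i_p}(\lambda t_p)\le\lambda c\sum_{p\in\Lambda_n}t_p+o(t_n).
\end{equation}
If $\Lambda_n\ne\{n-r+1,\dots,n\}$, then
\[
\sum_{j=0}^{r-1}t_{n-j}-\sum_{p\in\Lambda_n}t_p\ge t_{n-r+1}-t_{n-r}\sim(b-1)b^{-r}t_n,
\]
which contradicts~\eqref{eq:chain} for large $n$. So, from some point on, any $r$ consecutive terms of $(i_n)$ are distinct. The sequence is therefore eventually periodic, and after relabeling we have $i_n\equiv n\pmod r$ for all large $n$.

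The two ends of~\eqref{eq:chain} now differ by $o(t_n)$. Its middle inequality is a sum of instances of~\eqref{eq:one}, so the instance $p=n$ is tight up to $o(t_n)$. Let $E_i=\bigcup_{j:\,i_j=i}I_j\subseteq\Sigma(A_i)$. We have shown that
\[
w\big((\Sigma(A_i)\setminus E_i)\cap[1,e^y]\big)=o(y)
\]
along the values $y=\lambda t_n$ with $n\equiv i\pmod r$. Since $t_{n+r}/t_n$ is bounded, the same holds as $y\to\infty$ through all reals. Finally, put $x_n=e^{t_n}$. The symmetric difference of $E_i$ and $\N\cap\bigcup_{n\equiv i}[x_{n-1},x_n^\lambda]$ has weight $O((\log y)^2)$ in $[1,e^y]$, so $\Sigma(A_i)$ has the stated form.

Conversely, suppose that the sets $\Sigma(A_i)$ have this form for some sequence $(x_n)$, and put $\tau_n=\log x_n$. Then $\ud(\Sigma(A_i))$ is the upper limit of the proportion of $[0,y]$ covered by the intervals $[\tau_{n-1},\lambda\tau_n]$ with $n\equiv i\pmod r$. These intervals are eventually disjoint, because $b^{r-1}>\lambda$. The proportion thus has its local maxima at their right endpoints, where it tends to $(1-1/(\lambda b))\sum_{j\ge0}b^{-jr}=c$.
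\end{proof}

With two colors, the sequence $(i_n)$ alternates, so we can use the inequalities~\eqref{eq:one} separately.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Write $\theta_i=\arccos\sqrt{d_i}$ and $\Theta=\theta_1+\theta_2$. Subscripts of $d$, $\theta$ and $\delta$ are read modulo two. By Lemma~\ref{lem:blocks}(ii), we may assume that $i_n\equiv n\pmod2$. Let $R_n=t_n+t_{n-2}+\cdots$, summed over non-negative indices, and fix $\delta_i\in(d_i,1)$ for $i=1,2$. The left side of~\eqref{eq:one} with $p=n$ is $\lambda R_n-R_{n-1}+o(t_n)$. Hence, for large $n$,
\[
\lambda R_n-R_{n-1}\le\lambda\delta_nt_n=\lambda\delta_n(R_n-R_{n-2}).
\]
With $\rho_n=R_n/R_{n-1}$, this says that $(1-\delta_n)\rho_n+\delta_n/\rho_{n-1}\le1/\lambda$. Add $2N+1$ consecutive such inequalities and pair the two terms involving each $\rho_n$, discarding the two positive terms left unpaired. Since $(1-\delta_n)\rho_n+\delta_{n+1}/\rho_n\ge2\sqrt{(1-\delta_n)\delta_{n+1}}$, we obtain
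\[
2N\Big(\sqrt{(1-\delta_1)\delta_2}+\sqrt{(1-\delta_2)\delta_1}\Big)\le\frac{2N+1}{\lambda}.
\]
Letting $N\to\infty$ and then $\delta_i\to d_i$ gives $\sin\Theta\le1/\lambda$. By Lemma~\ref{lem:interval}, every large integer lies in $\Sigma(A_1)\cup\Sigma(A_2)$. So $d_1+d_2\ge1$, which means that $\Theta\le\pi/2$. Thus $\Theta\le\arcsin(1/\lambda)$, as required.

Now let $(d_1,d_2)\in(0,1)^2$ be any pair with $\Theta=\arcsin(1/\lambda)$. Use the coloring of Lemma~\ref{lem:upper} with $t_0=0$, $t_1=1$ and $t_n/t_{n-1}=\cos\theta_{n+1}/\sin\theta_n$ for $n\ge2$. These ratios exceed one because $\Theta<\pi/2$. For $n\ge3$, we have $t_{n-2}/t_n=\tan\theta_1\tan\theta_2$, so summing a geometric series gives
\[
m_n=\lambda t_n\cdot\frac{1-\sin\Theta\sin\theta_n/\cos\theta_{n+1}}{1-\tan\theta_1\tan\theta_2}+O(1).
\]
The numerator equals $\cos\Theta\cos\theta_n/\cos\theta_{n+1}$ and the denominator equals $\cos\Theta/(\cos\theta_1\cos\theta_2)$. Hence $m_n=d_n\lambda t_n+O(1)$, and Lemma~\ref{lem:upper} gives $\ud(\Sigma(A_i))\le d_i$ for $i=1,2$. By the first part of the theorem, neither inequality can be strict.
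\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:general} settles the case where all colors obey the same density bound, and Theorem~\ref{thm:two} handles unequal bounds for two colors. We do not know their common generalization.

\begin{prob}
For $r\ge3$, determine the vectors $(d_1,\dots,d_r)\in(0,1)^r$ for which some partition $\N=A_1\sqcup\cdots\sqcup A_r$ has $\ud(\Sigma(A_i))\le d_i$ for every $i$.
\end{prob}

Lemma~\ref{lem:blocks} and inequality~\eqref{eq:one} still apply here. However, a color with a generous bound may be worth using more often than the others, so we would not expect the cyclic structure of Theorem~\ref{thm:general}(iii) to persist in general.

\begin{thebibliography}{9}

\bibitem{BBDS} J. Ba\v{s}tinec, L. Berezansky, J. Dibl\'{\i}k and Z. \v{S}marda, A final result on the oscillation of solutions of the linear discrete delayed equation $\Delta x(n)=-p(n)x(n-k)$ with a positive coefficient, \emph{Abstr. Appl. Anal.} (2011), Article ID 586328.

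\bibitem{CFP21} D. Conlon, J. Fox and H. T. Pham, Subset sums, completeness and colorings, arXiv:2104.14766.

\bibitem{CFP22} D. Conlon, J. Fox and H. T. Pham, The upper logarithmic density of monochromatic subset sums, \emph{Mathematika} \textbf{68} (2022); arXiv:2105.15195.

\bibitem{EZ} L. H. Erbe and B. G. Zhang, Oscillation of discrete analogues of delay equations, \emph{Differential Integral Equations} \textbf{2} (1989), 300--309.

\bibitem{Gra} R. L. Graham, Complete sequences of polynomial values, \emph{Duke Math. J.} \textbf{31} (1964), 275--285.

\bibitem{Hua} L. K. Hua, \emph{Additive Theory of Prime Numbers}, Translations of Mathematical Monographs 13, American Mathematical Society, Providence, RI, 1965.

\bibitem{Lev} V. F. Lev, Consecutive integers in high-multiplicity sumsets, \emph{Acta Math. Hungar.} \textbf{129} (2010), 245--253; arXiv:0806.4580.

\end{thebibliography}

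\end{document}
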